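# Corner scattering from a single blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Xiao's theorem on scattering by convex and concave corners for the operator $\nabla\cdot\gamma\nabla+k^2\rho$ in the plane. One compactness argument yields a one-dimensional identity, and every case of the theorem follows by inserting sines and cosines. The coefficients need only have limits at the vertex. One sub-case of the original statement is false as printed. We give a counterexample, prove the corrected statement, and show that the correction is sharp for real incident waves.

## 1. Introduction

### 1.1 Setting

Let $\gamma$ be a bounded, real symmetric, uniformly positive definite matrix function on $\mathbb R^2$. Let $\rho$ be a bounded, uniformly positive function. Assume that $\gamma-I$ and $\rho-1$ have compact support, and fix $k>0$.

An *incident wave* is a solution $v\not\equiv0$ of $\Delta v+k^2v=0$ in $\mathbb R^2$. Its *scattered field* $w\in H^1_{\rm loc}(\mathbb R^2)$ is the outgoing solution of
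$$
\nabla\cdot\gamma\nabla(v+w)+k^2\rho\,(v+w)=0. \tag{1}
$$
We say that $v$ is *scattered* if the far-field pattern of $w$ is not identically zero.

The scatterer is the bounded open set $D$ such that $\mathbb R^2\setminus\overline D$ is the unbounded component of the complement of $\operatorname{supp}(\gamma-I)\cup\operatorname{supp}(\rho-1)$. Rellich's lemma [CK] says that an outgoing Helmholtz solution with zero far field vanishes in any connected exterior domain where it is defined. Thus, if $v$ is not scattered, then $w=0$ outside $\overline D$.

Write $(r,\theta)$ for polar coordinates and $B_R$ for the disc of radius $R$ about $0$. We assume throughout that $D$ has a corner at $0$. This means that, for some $R>0$,
$$
D\cap B_R=K\cap B_R,\qquad K=\{r>0,\ |\theta|<\theta_0\},\qquad \omega:=2\theta_0\in(0,2\pi)\setminus\{\pi\}.
$$
In particular $\sin\omega\ne0$. Our only further assumption is that, for some real $a$ and $b$,
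$$
\gamma(x)\to(1+a)I,\qquad \rho(x)\to1+b\qquad\text{as }x\to0\text{ in }K. \tag{2}
$$
Ellipticity gives $1+a>0$. All limits and $O$, $o$ estimates hold outside a null set.

### 1.2 Results

Let $v_j$ be the term of degree $j$ in the Taylor series of $v$ at $0$, and let $v_N$ be the first nonzero term. The Helmholtz equation gives $\Delta v_N=0$ and $\Delta v_2=-k^2v_0$. Hence, when $v_0\neq0$, there are constants $A_1,A_2$ with
$$
v_2=\tfrac14k^2v_0\,r^2\,(A_1\cos2\theta+A_2\sin2\theta-1). \tag{3}
$$

**Theorem 1.** *Assume (2). The wave $v$ is scattered in each of the following cases.*

- **(A)** $b\ne0$ *and* $(\gamma-I)\nabla v=o(r^{N+1})$ *as* $r\to0$.
- **(B)** $a\ne0$ *and* $\sin m\omega\ne0$, *where either* $m=N\ge1$, *or* $m=1$ *and* $\nabla v(0)\ne0$.
- **(C)** $a\neq0$, $v(0)\ne0$, $\nabla v(0)=0$, *and the constants in (3) violate at least one of the equations*
$$
A_1\cos\omega=1-b/a,\qquad A_2\cos\omega=0. \tag{4}
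$$

Xiao [X] calls the medium *admissible* if, in $K$ near $0$, the coefficient $\gamma$ is scalar, $\gamma\in W^{1,\infty}$, $\Delta\gamma^{1/2}\in L^\infty$, and
$$
\gamma^{-1/2}(\gamma-1)=c_1+O(r^{\beta_1}),\qquad \gamma^{-1/2}(\rho-1)=c_2+O(r^{\beta_2})
$$
with $c_1,c_2\in\mathbb R$ and $\beta_1,\beta_2>0$.

**Corollary 2** ([X, Theorem 1], with the last item corrected). *An admissible medium scatters $v$ in each of the following cases.*

**(I)** $c_1=0$, $c_2\ne0$, *and one of the following holds:*

- (a) $\beta_1>2$;
- (b) $\beta_1>1$ *and* $v(0)\ne0$;
- (c) $v(0)\ne0$ *and* $\nabla v(0)=0$.

**(II)** $c_1\ne0$, *and one of the following holds:*

- (a) $v(0)\ne0$ *and* $\nabla v(0)\ne0$;
- (b) $v(0)=0$ *and* $N\omega\notin\pi\mathbb Z$;
- (c-i) $v(0)\ne0$, $\nabla v(0)=0$, $\omega\in\{\pi/2,3\pi/2\}$, *and* $c_1\ne c_2$;
- (c-ii) $v(0)\ne0$, $\nabla v(0)=0$, $\omega\notin\{\pi/2,3\pi/2\}$, *and $v$ is not of the form*
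$$
v_0J_0(kr)+2c_0v_0J_2(kr)\cos2\theta+\sum_{|n|\ge3}d_nJ_{|n|}(kr)e^{in\theta},\qquad c_0=\frac{1-c_2/c_1}{\cos\omega}. \tag{5}
$$

**The correction.** In [X] the sum in (5) runs over even $n$ only. With that restriction, item (II-c-ii) is false, as Example 4 shows. The computation in [X] constrains only the Taylor terms of degree at most two, which is what (5) expresses. All other items are proved here with their original content.

### 1.3 Previous work

For $\gamma=I$, corner scattering was discovered by Blåsten, Päivärinta and Sylvester [BPS], who treated right angles. Päivärinta, Salo and Vesalainen [PSV] treated convex planar corners. Both papers use complex geometrical optics (CGO) solutions. Elschner and Hu [EH] covered all planar angles using elliptic theory in weighted spaces on sectors.

For variable $\gamma$, Cakoni and Xiao [CX] treated convex corners. Xiao [X] included concave corners by constructing CGO solutions with phase $z^\alpha/h$, proving $L^p$ and $W^{1,p}$ remainder bounds, and expanding the resulting integrals. That is the only earlier argument I know that addresses all the cases of Corollary 2. The same CGO solutions underlie the recent work of Ruff and Xiao [RX].

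Free boundary methods give a second approach. The papers [CVX, KSS1] require a nondegeneracy condition on the incident wave. Vanishing incident waves were treated by Salo and Shahgholian [SS] for $\gamma=I$, and by Kow, Salo and Shahgholian [KSS2] for $C^1$ matrices $\gamma$. The latter paper proves a version of (I-a), and versions of (II-a) and (II-b) with $b=0$. This route passes through pointwise regularity, an optimal decay estimate, a Weiss-type monotonicity formula, nondegeneracy, and a classification of blow-ups. It also handles curved boundaries and edges in higher dimensions.

### 1.4 What is new

The main contribution is the proof. I take two ideas from [SS, KSS2]: rescaling at the vertex, and excluding a harmonic limit because it vanishes on a cone. The second idea is credited in [SS] to Karp and Shahgholian. Three observations remove the rest of the machinery.

1. We normalize by the size of the solution *plus the size of the source*, along doubling scales chosen by the usual pigeonhole argument. One weak limit then suffices, with no decay estimate or pointwise regularity.
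2. The limit is homogeneous because it differs from each of its dilates by a harmonic function that vanishes outside the sector. No monotonicity formula is needed.
3. One identity, (7) below, covers all cases and all angles.

Besides Rellich's lemma, the proof uses only the basic facts on $H^1$ (in particular its compact embedding in $L^2$) and the analyticity of weakly harmonic functions. Theorem 1 is also stronger than Corollary 2: it needs no derivatives of $\gamma$ and no rate in (2), and $\gamma$ may be anisotropic away from the vertex.

Sections 2 and 3 contain the complete proof. Section 4 concerns only the correction.

## 2. The corner identity

**Lemma 3.** *Let $m\ge1$ be an integer. Let $P=r^mp(\theta)$ and $Q=r^{m-2}q(\theta)$ be homogeneous polynomials, with $Q=0$ if $m=1$. Assume (2), and suppose that, as $x\to0$ in $K$,*
$$
(\gamma-I)\nabla v=\nabla P+o(r^{m-1}),\qquad k^2(\rho-1)v=Q+o(r^{m-2}). \tag{6}
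$$
*If $v$ is not scattered, then*
$$
\Big[\,p\,\psi'\,\Big]_{-\theta_0}^{\theta_0}=\int_{-\theta_0}^{\theta_0}q\,\psi\,d\theta\qquad\text{for }\psi=\cos m\theta\text{ and }\psi=\sin m\theta. \tag{7}
$$

**Proof.** Put $F=(\gamma-I)\nabla v$ and $f=k^2(\rho-1)v$. The functions $w$, $F$ and $f$ vanish in $B_R\setminus\overline K$. For small $s>0$ define
$$
w_s(x)=s^{-m}w(sx),\qquad F_s(x)=s^{1-m}F(sx),\qquad f_s(x)=s^{2-m}f(sx).
$$
Subtracting the Helmholtz equation from (1) and rescaling gives
$$
\nabla\cdot\big(\gamma(sx)\nabla w_s+F_s\big)+s^2k^2\rho(sx)\,w_s+f_s=0\quad\text{in }B_2. \tag{8}
$$
By (6), $F_s\to\mathbf 1_K\nabla P$ and $f_s\to\mathbf 1_KQ$ in $L^2(B_2)$ as $s\to0$. When $m=1$, the second limit holds because $f$ is bounded.

*Step 1: taking a limit.* Let
$$
M(s)=1+\|w_s\|_{L^2(B_1)}.
$$
There is a sequence $s_j\to0$ with $M(2s_j)\le2M(s_j)$. Otherwise $M(s)<\frac12M(2s)$ for all small $s$, and iteration contradicts $M\ge1$. Along this sequence,
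$$
\|w_{s_j}\|_{L^2(B_2)}=2^{m+1}\|w_{2s_j}\|_{L^2(B_1)}\le2^{m+2}M(s_j).
$$

Next we use Caccioppoli's inequality. Fix a real $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. With norms in $L^2(B_2)$, put $X=\|\chi\nabla w_s\|$ and $Y=\|w_s\|+\|F_s\|+\|f_s\|$. Testing (8) with $\chi^2\overline{w_s}$ gives $X^2\le C(XY+Y^2)$. Hence $X\le C'Y$, with $C'$ independent of $s$.

It follows that $W_j=w_{s_j}/M(s_j)$ is bounded in $H^1(B_1)$. Pass to a subsequence such that $1/M(s_j)\to\lambda\in[0,1]$ and $W_j\to W$, weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. Then $W=0$ outside $K$, and the definition of $M$ gives
$$
\lambda+\|W\|_{L^2(B_1)}=1. \tag{9}
$$

Since $\nabla W_j=0$ outside $K$, assumption (2) shows that $\big(\gamma(s_jx)-(1+a)I\big)\nabla W_j\to0$ in $L^2(B_1)$. Divide (8) by $M(s_j)$ and let $j\to\infty$. In the sense of distributions in $B_1$,
$$
(1+a)\Delta W=-\lambda S,\qquad\text{where}\quad S=\nabla\cdot(\mathbf 1_K\nabla P)+\mathbf 1_KQ.
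$$

*Step 2: the source survives and the limit is homogeneous.* We use the following consequence of analyticity twice:

> $(*)$ A weakly harmonic function in $B_1$ that vanishes in $B_1\setminus\overline K$ is zero.

If $\lambda=0$, then $(*)$ gives $W=0$, contradicting (9). So $\lambda>0$, and $U=(1+a)W/\lambda$ satisfies
$$
\Delta U=-S\ \text{ in }B_1,\qquad U=0\ \text{ in }B_1\setminus\overline K. \tag{10}
$$
The distribution $S$ is homogeneous of degree $m-2$, and $K$ is a cone. Therefore $t^{-m}U(tx)$ also satisfies (10) for every $t\in(0,1)$. Applying $(*)$ to the difference gives $t^{-m}U(tx)=U(x)$.

Thus $U=r^m\phi(\theta)$. Since $U\in H^1(B_1)$, the function $\phi$ is in $H^1$ of the circle, and so is continuous. It vanishes for $|\theta|>\theta_0$, so $\phi(\pm\theta_0)=0$.

*Step 3: testing.* Choose $\eta\in C_c^\infty(0,1)$ with $\int r^{m-1}\eta\,dr=1$. Then $\int r^m\eta'\,dr=-m$. Put $g=\phi+p$ and test (10) with $\eta(r)\psi(\theta)$:
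$$
\begin{aligned}
0&=\int_{K\cap B_1}\big(\nabla(U+P)\cdot\nabla(\eta\psi)-Q\,\eta\psi\big)\,dx\\
&=\int_{-\theta_0}^{\theta_0}\!\int_0^1\big(mr^m\eta'\,g\psi+r^{m-1}\eta\,(g'\psi'-q\psi)\big)\,dr\,d\theta\\
&=\int_{-\theta_0}^{\theta_0}\big(g'\psi'-m^2g\psi-q\psi\big)\,d\theta .
\end{aligned}
$$
Since $\psi''=-m^2\psi$, we have $g'\psi'-m^2g\psi=(g\psi')'$. Since $g=p$ at $\pm\theta_0$, this is (7). ∎

## 3. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Suppose that $v$ is not scattered.

**Case (A).** The polynomial $v_N$ is harmonic, so $v_N=r^N(C_1\cos N\theta+C_2\sin N\theta)$. Condition (6) holds with $m=N+2$, $P=0$ and $Q=k^2b\,v_N$. As $b\neq0$, the identities (7) become
$$
C_1\Big(\sin\omega+\frac{\sin(N+1)\omega}{N+1}\Big)=0,\qquad
C_2\Big(\sin\omega-\frac{\sin(N+1)\omega}{N+1}\Big)=0.
$$
If $N=0$, the first equation gives $v_0=C_1=0$. If $N\ge1$, then
$$
\frac{\sin(N+1)\omega}{\sin\omega}=\sum_{j=0}^Ne^{i(N-2j)\omega}
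$$
is a sum of $N+1$ unimodular numbers that are not all equal. Its modulus is less than $N+1$, so $C_1=C_2=0$. In both cases $v_N=0$, a contradiction.

**Case (B).** Under either alternative, $v_m=r^m(C_1\cos m\theta+C_2\sin m\theta)$ is a nonzero harmonic polynomial, $\nabla v=\nabla v_m+O(r^m)$, and $v=O(r^{m-1})$. So (6) holds with $P=av_m$ and $Q=0$. As $a\ne0$, the identities (7) become
$$
C_1\sin m\omega=0,\qquad C_2\sin m\omega=0.
$$
Hence $v_m=0$, a contradiction.

**Case (C).** Condition (6) holds with $m=2$, $P=av_2$ and $Q=k^2bv_0$. Insert (3) in (7) and divide by $k^2v_0\sin\omega$. This gives
$$
a(1-A_1\cos\omega)=b,\qquad aA_2\cos\omega=0.
$$
So both equations in (4) hold, a contradiction. ∎

**Proof of Corollary 2.** The map $t\mapsto t^{-1/2}(t-1)$ is a homeomorphism from $(0,\infty)$ onto $\mathbb R$. Admissibility therefore implies (2), with $(c_1,c_2)=(a,b)/\sqrt{1+a}$.

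In (I) we have $b\ne0$ and $\gamma-1=O(r^{\beta_1})$. In (I-a), $\nabla v=O(r^{N-1})$. In (I-b), $N=0$ and $\nabla v=O(1)$. In (I-c), $N=0$ and $\nabla v=O(r)$. Each time $(\gamma-1)\nabla v=o(r^{N+1})$, so (A) applies.

Items (II-a) and (II-b) are case (B) with $m=1$ and $m=N$ respectively.

In (II-c-i), $\cos\omega=0$ and $a\ne b$. The first equation of (4) fails, so (C) applies.

In (II-c-ii), the equations (4) say that $A_1=c_0$ and $A_2=0$. Recall that $J_0(t)=1-t^2/4+O(t^4)$ and $J_2(t)=t^2/8+O(t^4)$. By (3) and $\nabla v(0)=0$, the modes with $|n|\le2$ in the Fourier–Bessel series of $v$ add up to
$$
v_0J_0(kr)+2v_0J_2(kr)\,(A_1\cos2\theta+A_2\sin2\theta).
$$
So (4) holds exactly when $v$ has the form (5). Otherwise (C) applies. ∎

**Remark (locality).** The proof uses only that $v\not\equiv 0$ solves the Helmholtz equation in $B_R$, and that $w\in H^1(B_R)$ solves (1) there and vanishes outside $K$. It therefore covers point sources located away from the vertex. It also gives the local statement [X, Proposition 1], with the same correction: take $w$ to be the difference of the two transmission solutions, extended by zero.

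**Remark (curved corners).** Suppose only that $|\partial D|=0$ and $|(D\triangle K)\cap B_s|=o(s^2)$, with the limits (2) and (6) taken in $D$. Then $\mathbf 1_{D/s}\to\mathbf 1_K$ in $L^2(B_2)$, so $F_s$ and $f_s$ have the same limits as before. Also $W_j$ and $\nabla W_j$ vanish almost everywhere outside $D/s_j$. Hence $W$ vanishes outside $K$ and solves the same equation, and the rest of the proof is unchanged. In particular, Theorem 1 holds at piecewise $C^1$ corners of angle $\omega$.

## 4. The correction to item (II-c-ii)

If the sum in (5) is restricted to even $n$, every exceptional wave satisfies $v(-x)=v(x)$. The following non-scattered wave does not. It uses the known construction of non-scattering media from Neumann eigenfunctions; see [X, Section 2] and [CHLX].

**Example 4.** Let $k=2$ and let $D$ be the equilateral triangle
$$
D=\{0<x_1<\pi/\sqrt3,\ \ |x_2|<x_1/\sqrt3\}.
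$$
Put $\gamma=\rho=2$ in $D$ and $\gamma=\rho=1$ outside. This medium is admissible at $0$, with $\omega=\pi/3$ and $c_1=c_2\ne0$. Let
$$
v=2\cos(\sqrt3\,x_1)\,e^{ix_2}+e^{-2ix_2}.
$$
This is the sum of the three plane waves with wave vectors $(\pm\sqrt3,1)$ and $(0,-2)$. The reflections in the lines $\theta=\pm\pi/6$ permute these vectors, so $\partial_\nu v=0$ on the two sides through $0$. On the third side, $\partial_1v=0$ because $\sin\pi=0$.

Consequently $\int_D(\nabla v\cdot\nabla\varphi-k^2v\varphi)\,dx=0$ for every $\varphi\in C_c^\infty(\mathbb R^2)$. Thus (1) holds with $w=0$, and $v$ is not scattered. However,
$$
v(0)=3,\qquad\nabla v(0)=0,\qquad\partial_2^3v(0)=6i\ne0.
$$
So $v$ is not even, and the printed item (II-c-ii) would assert that it is scattered.

The failure is not special to this angle. No real wave can be removed from the family (5).

**Proposition 5.** *Let $\cos\omega\ne0$ and $\tau\in\mathbb R$. Let $v$ be a real incident wave of the form (5), with $v_0\ne0$ and $c_0=(1-\tau)/\cos\omega$. Then there is an admissible medium with corner $K$, $c_1\ne0$ and $c_2/c_1=\tau$ that does not scatter $v$.*

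**Proof.** Choose a Jordan domain $D$ that coincides with $K$ near $0$, has smooth boundary away from $0$, and is so small that $v\ne0$ on $\overline D$. We first construct a real $h\in W^{2,\infty}(D)$ with
$$
h=0\ \text{ and }\ \partial_\nu h=\partial_\nu v\ \text{ on }\partial D,\qquad \Delta h=-k^2v_0(1-\tau)+O(r). \tag{11}
$$

Let $E=v-v_0-v_2$, which vanishes to order at least three at $0$. Choose real smooth functions $\chi_\pm(\theta)$ equal to $\theta\mp\theta_0$ near $\pm\theta_0$ and to $0$ near $\mp\theta_0$. Near the vertex use the function
$$
\tfrac14k^2v_0c_0\,r^2(\cos2\theta-\cos\omega)+\sum_\pm\chi_\pm(\theta)\,(\partial_\theta E)(r,\pm\theta_0).
$$
On both edges it vanishes and has the same $\theta$-derivative as $v$. Its first term is a polynomial with Laplacian $-k^2v_0(1-\tau)$. The second derivatives of the sum are $O(r)$.

Near any other boundary point use $d\,\nabla d\cdot\nabla v$, where $d$ is the signed distance to $\partial D$. This function has the same boundary data $(0,\partial_\nu v)$. All these local functions vanish on $\partial D$, so gluing them with a partition of unity preserves the boundary data. This gives (11).

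For small $\varepsilon>0$, define in $D$
$$
w=\varepsilon h,\qquad\gamma=\frac1{1+\varepsilon},\qquad\rho=\frac{v-\varepsilon k^{-2}\Delta h}{(1+\varepsilon)(v+\varepsilon h)}.
$$
Outside $D$ put $w=0$ and $\gamma=\rho=1$. Then $\frac12\le\rho\le2$, and (1) holds in $D$ by the definition of $\rho$. On $\partial D$ we have $w=0$ and $\gamma\,\partial_\nu(v+w)=\partial_\nu v$. Hence (1) holds in $\mathbb R^2$, and $v$ is not scattered.

Finally, $a=-\varepsilon/(1+\varepsilon)\ne0$, and (11) gives $\rho=1+\tau a+O(r)$ in $D$. So the medium is admissible and $c_2/c_1=\tau$. ∎

## References

[BPS] E. Blåsten, L. Päivärinta, J. Sylvester, *Corners always scatter*, Comm. Math. Phys. 331 (2014), 725–753.

[CHLX] L. Chesnel, H. Haddar, H. Li, J. Xiao, *Examples of non-scattering inhomogeneities*, arXiv:2406.17527.

[CK] D. Colton, R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 4th ed., Springer, 2019.

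[CVX] F. Cakoni, M. S. Vogelius, J. Xiao, *On the regularity of non-scattering anisotropic inhomogeneities*, Arch. Ration. Mech. Anal. 247 (2023), article 31.

[CX] F. Cakoni, J. Xiao, *On corner scattering for operators of divergence form and applications to inverse scattering*, Comm. Partial Differential Equations 46 (2021), 413–441.

[EH] J. Elschner, G. Hu, *Acoustic scattering from corners, edges and circular cones*, Arch. Ration. Mech. Anal. 228 (2018), 653–690.

[KSS1] P.-Z. Kow, M. Salo, H. Shahgholian, *On scattering behavior of corner domains with anisotropic inhomogeneities*, arXiv:2309.11213.

[KSS2] P.-Z. Kow, M. Salo, H. Shahgholian, *On scattering behavior of corner domains with anisotropic inhomogeneities: part II*, arXiv:2512.18175.

[PSV] L. Päivärinta, M. Salo, E. V. Vesalainen, *Strictly convex corners scatter*, Rev. Mat. Iberoam. 33 (2017), 1369–1396.

[RX] H. Ruff, J. Xiao, *Split corners in scattering and inverse scattering*, arXiv:2607.09027.

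[SS] M. Salo, H. Shahgholian, *A free boundary approach to non-scattering obstacles with vanishing contrast*, arXiv:2506.22328.

[X] J. Xiao, *A new type of CGO solutions and its applications in corner scattering*, Inverse Problems 38 (2022), 034001. Statements are quoted from arXiv:2111.01857.
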